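\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mb}{\overline{M}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{defA}{Definition A}
\newtheorem*{defC}{Definition C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
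\numberwithin{equation}{section}

\title[Combination theorems for complexes of convergence groups]
{Combination theorems for complexes of geometrically finite convergence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Klein--Maskit combination theorem for nonpositively curved cube
complexes of convergence groups, in every dimension. The ping-pong sets may
cross and touch, and the combination may create new cusps. The theorems of
Traaseth and Weisman are the case of a single edge with no touching. We prove
a converse, and also a necessary and sufficient condition for the geometrical
finiteness of a convergence group acting cocompactly, with geometrically
finite stabilizers, on any graph with finite intervals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Discrete convergence groups are groups of homeomorphisms of a compact
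metrizable space $M$ which have the dynamics of Kleinian groups on the Riemann
sphere. Such a group is \emph{geometrically finite} when each of its limit
points is conical or bounded parabolic. Traaseth and Weisman \cite{TW} carried
the Klein--Maskit combination theorems over to this setting. They showed that
an amalgam or HNN extension in ping-pong position, over a geometrically finite
edge group, is geometrically finite exactly when its vertex groups are.

Their ping-pong sets are indexed by the half-spaces of a tree, and the sets
surrounding a vertex are pairwise disjoint. Thus the resulting group always
splits, and each of its parabolic subgroups is conjugate into a vertex group.
In this paper we remove both restrictions. We replace the tree by a CAT(0) cube
complex, so that ping-pong sets may \emph{cross}, and we allow sets which do
not cross to \emph{touch}.

Let $\Gamma$ act cocompactly on a CAT(0) cube complex $X$ with at least one
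edge. The complex need not be locally finite and the action need not be proper.
Let $\rho\colon\Gamma\to\Homeo(M)$ be a homomorphism which is injective on the
stabilizer of each cube. One should think of $\Gamma$ as the fundamental group
of a finite complex of subgroups of $\Homeo(M)$ (see \cite{BH99}), and of
$\rho(\Gamma)$ as the group generated by these subgroups and the gluing maps.
We call the images of the vertex stabilizers the \emph{vertex groups}.

\begin{thmA}
Suppose that $\rho$ is in cubical ping-pong position, and that
$G=\rho(\Gamma)$ acts as a convergence group. Then:
\begin{enumerate}[label=(\roman*)]
\item $\rho\colon\Gamma\to G$ is an isomorphism.
\item $G$ is discrete.
\item An element of $G$ preserving no cube of $X$ is either loxodromic, or
  parabolic with fixed point at a place where two ping-pong sets touch.
\item The vertex groups are all geometrically finite if and only if $G$ and
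  all hyperplane stabilizers are geometrically finite.
\end{enumerate}
\end{thmA}

Cubical ping-pong position is defined at the start of Section~\ref{sec:A}. Each
of its conditions concerns only the sets surrounding a single vertex. The next
theorem says that these conditions exclude no geometrically finite example.

\begin{thmB}
Let $G$ be a geometrically finite convergence group on $M$, acting cocompactly
on $X$ with geometrically finite vertex stabilizers. After finitely many free
orbits of isolated points are added to $M$, the action of $G$ is in cubical
ping-pong position with respect to $X$.
\end{thmB}

The main step in the proof of Theorem~A does not use cubes, and applies to any
finite developable complex of groups.

\begin{thmC}
Let $G$ be a discrete convergence group on $M$, acting cocompactly on a
connected graph with geometrically finite vertex stabilizers. If this action is
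tame, then $G$ is geometrically finite. The converse holds whenever any two
vertices are joined by only finitely many geodesics.
\end{thmC}

Tameness is defined at the start of Section~\ref{sec:C}. For the Cayley graph
of a finitely generated group $G$, Theorem~C takes the following form: $G$ is
geometrically finite if and only if there are only finitely many points of $M$
which are the common limit of both endpoints of a sequence of word geodesics
through the identity.

\subsection{Special case: isometries of a negatively curved space}

If $\rho$ takes values in the isometry group of a proper geodesic hyperbolic
space, and $M$ is the boundary or the compactification of this space, then the
convergence hypothesis in Theorem~A is automatic. In real hyperbolic space, the
case of one edge goes back to Klein and Maskit \cite{Mas88,Mas93}, and to
Li--Ohshika--Wang \cite{LOW09,LOW15} in higher dimensions. The idea of letting
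the ping-pong sets touch is Maskit's. Crossing walls appear in Poincar\'e's
polyhedron theorem and in Kapovich's representations of polygons of finite
groups \cite{Kap05}, both of which rely on the geometry of the ambient space.

The passage to higher-dimensional complexes gives groups which no theorem about
trees can give. For instance, the fundamental group of a closed non-Haken
hyperbolic $3$-manifold has no nontrivial splitting, but it acts freely and
cocompactly on a CAT(0) cube complex \cite{BW12}. By Theorem~B, it is obtained
from \emph{trivial} vertex groups by one application of Theorem~A.

\subsection{Relatively hyperbolic groups}

Dahmani \cite{Dah03} proved an abstract combination theorem for graphs of
relatively hyperbolic groups by constructing a boundary. Martin \cite{Mar14}
and Alizadeh \cite{Ali25} developed this approach for complexes of groups.
These results produce a space on which the group acts geometrically finitely.
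Ours concern an action on a space given in advance. When that space is the
Bowditch boundary of a relatively hyperbolic group, geometrical finiteness of a
subgroup means relative quasi-convexity.

Our proofs also give the following. For hyperbolic groups it is a theorem of
Groves and Manning \cite[Theorem A]{GM23}.

\begin{corollary}\label{cor:GM}
Let a finitely generated relatively hyperbolic group act cocompactly on a
CAT(0) cube complex. The vertex stabilizers are all relatively quasi-convex if
and only if the hyperplane stabilizers are.
\end{corollary}

\subsection{Possible generalizations}

Tameness consists of a shrinking condition and a finiteness condition. Both are
necessary in the setting of the converse in Theorem~C. We do not decide whether
the first follows from the second, or whether finiteness can be relaxed to
countability. For complexes which are not cubical, we give no local ping-pong
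test for tameness.

\subsection{Tools used in the proof}

All arguments are topological. We use the fact that a discrete convergence
group with only countably many non-conical limit points is geometrically
finite. Results of this kind begin with Bishop \cite{Bis96}, and were extended
by Kapovich--Liu \cite{KL19} and Yang--Yang \cite{YY26}. For general
convergence groups, and for orbit uniform metrics, see C.~Yang \cite{Yan26}. We
include a proof and claim no novelty for this fact. Lemma~\ref{lem:reduce} is
in the spirit of Gerasimov \cite{Ger09}. Lemmas \ref{lem:gf} and
\ref{lem:null} are forms of the relation between geometrical finiteness and
dynamical quasi-convexity \cite{Bow99,GP16}. Lemma~\ref{lem:far} combines
Karlsson's estimate \cite{Kar03} with Gerasimov's use of Frink's metrization
argument \cite{Ger12}.

The key step is Lemma~\ref{lem:thin}. Suppose that the two ends of a geodesic
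in the graph look close together from every vertex of some subsegment. The
lemma says that a single point of $M$, taken from a countable list, accounts
for this along the entire subsegment. We use it to show that every non-conical
limit point is on the list.

\section{Convergence group actions and geometrical finiteness}\label{sec:conv}

A set with an $H$-action is \emph{$H$-finite} if it has finitely many orbits.
An indexed family of subsets of a compact metric space is \emph{null} if, for
each $\eps>0$, only finitely many indices give a set of diameter greater than
$\eps$. We assume $|M|\ge3$ throughout.

\subsection{Convergence groups}

A sequence $(g_n)$ in $\Homeo(M)$ \emph{collapses} if there are points
$z_\pm$ such that $g_n\to z_+$ locally uniformly on $M\setminus\{z_-\}$. A
group is a \emph{convergence group} if every sequence of distinct elements has
a subsequence which either collapses or converges uniformly to a homeomorphism.
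It is \emph{discrete} if the first alternative always holds. An element of
infinite order in a discrete convergence group is \emph{parabolic} or
\emph{loxodromic}, according to whether it has one or two fixed points. See
\cite{Tuk94,Bow99} for background.

For the rest of this section, $G$ is a discrete convergence group on $M$; a
finite kernel does no harm. Then $G$ is countable. The set $\Mb=M\sqcup G$ has
a compact metrizable topology, extending that of $M$, in which the points of
$G$ are isolated and $G$ still acts as a discrete convergence group
\cite[\S8]{Ger12}. Fix a metric $d$ on $\Mb$, and put
$r_0=d(1,\Mb\setminus\{1\})>0$.

The points $z_\pm$ of a collapsing sequence are not isolated, so
$z_+=\lim g_n$ and $z_-=\lim g_n^{-1}$. Therefore, given $\eta>0$, all but
finitely many $g\in G$ satisfy
\begin{equation}\label{eq:conv}
  d(y,g^{-1})<\eta\quad\text{or}\quad d(gy,g)<\eta
  \qquad\text{for each }y\in\Mb.
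\end{equation}
In particular, for fixed $f\in G$ we have $d(gf,g)\to0$ as $g\to\infty$.

The \emph{limit set} $\Lambda(H)$ of a subgroup $H$ is its set of accumulation
points in $\Mb$. We write $\overline H=H\cup\Lambda(H)$. The group $H$ acts by
isometries of the \emph{orbit uniform metric}
\[
  d_H(x,y)=\sup_{h\in H}d(hx,hy).
\]

\subsection{Geometrical finiteness}

A point $x\in\Mb$ is \emph{conical} for $H$ if there are distinct $h_n\in H$
with $\inf_n d(h_nx,h_n)>0$. By \eqref{eq:conv}, conical points lie in
$\Lambda(H)$ and this agrees with the usual definition. A point $p$ is
\emph{parabolic} for $H$ if $P=\Stab_H(p)$ has limit set $\{p\}$. It is
\emph{bounded parabolic} if in addition $P$ acts cocompactly on
$\Lambda(H)\setminus\{p\}$. The group $H$ is \emph{geometrically finite} if
every point of $\Lambda(H)$ is conical or bounded parabolic for $H$.

We use three known facts. The third is trivial when $|\Lambda(H)|\le2$.
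\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} An infinite subgroup of $G$ fixing a point $p$ either has limit
  set $\{p\}$, or has a finite-index subgroup generated by a loxodromic
  element. In the second case its limit set consists of two conical points, one
  of which is $p$ \cite{Tuk94}.
\item\label{F2} A point which is parabolic for a subgroup of $G$ is not conical
  for $G$ \cite[Theorem 3A]{Tuk98}.
\item\label{F3} A geometrically finite group $H$ acts cocompactly on pairs of
  distinct points of $\Lambda(H)$ \cite[Theorem 1C]{Tuk98}. It is generated by
  a finite set together with the stabilizers of finitely many parabolic points
  \cite[Theorem A]{GP15}.
\end{enumerate}

Let $H$ be geometrically finite. By \ref{F3}, and because $1$ is isolated,
there is $c=c(H)>0$ such that
\begin{equation}\label{eq:expand}
  d_H(x,y)>c\qquad\text{for all distinct }x,y\in\overline H.
\end{equation}
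If $p$ is a parabolic point of $H$ with stabilizer $P$, then
\begin{equation}\label{eq:cusp}
  H\subset PK\qquad\text{for some compact }K\subset\Mb\setminus\{p\}.
\end{equation}
Indeed, choose a compact $K_0$ with $PK_0=\Lambda(H)\setminus\{p\}$. Since $p$
is not conical, the set $\{1\}\cup\{h\in H:hp\in K_0\}$ accumulates only in
$K_0$, and we take $K$ to be its closure.

\subsection{Non-conical points}

The next lemma plays the role of a Dirichlet domain.

\begin{lemma}\label{lem:reduce}
Let $H<G$ and $0<\eps\le r_0$. There is a compact set
$R=R(H,\eps)\subset\Mb$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $x$ is not conical for $H$, there is $u\in H$ such that $ux\in R$, and
  such that $d(ux,uy)\ge\eps$ whenever $d(x,y)\ge\eps$.
\item $R$ is covered by finitely many relatively open sets of $d_H$-diameter at
  most $4\eps$.
\item If $H$ is geometrically finite and $2\eps\le c(H)$, then no point of $R$
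  is conical for $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite set $F\ni1$ such that \eqref{eq:conv} holds with $\eta=\eps/2$
for all elements of $H\setminus F$. Put
\[
  R=\{x\in\Mb: d(hx,h)\le2\eps\text{ for all }h\in H\setminus F\}.
\]
If $x,x'\in R$ and $h\in H\setminus F$, then $d(hx,hx')\le4\eps$. Continuity of
the elements of $F$ now gives (b).

For (c), let $x$ be conical. There are distinct $h_n\in H$ such that $h_nx$ and
$h_n$ converge to different points of $\Lambda(H)$. By \eqref{eq:expand}, some
$h\in H$ has $d(hh_nx,hh_n)>c(H)$ for all large $n$. So $x\notin R$.

For (a), suppose $x\notin R$, and choose $h\in H\setminus F$ with
$d(hx,h)>2\eps$. Then $d(x,h^{-1})<\eps/2$. If $d(x,y)\ge\eps$, it follows that
$d(y,h^{-1})>\eps/2$, and so $d(hy,h)<\eps/2$. Thus
\begin{equation}\label{eq:step}
  d(x,y)\ge\eps\quad\Longrightarrow\quad d(hx,hy)\ge\eps\ \text{ and }\ hy\ne1.
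\end{equation}
Replace $x$ by $hx$ and repeat, obtaining points $u_kx$ with $u_0=1$. If the
process reaches $R$, then (a) follows from \eqref{eq:step}. Suppose it does
not. Since $1\in R$, we have $d(u_jx,1)\ge\eps$ for every $j$. Applying
\eqref{eq:step} repeatedly, starting with $y=1$ at time $j$, gives
$u_ku_j^{-1}\ne1$ for $k>j$. Starting at time $0$ also gives
$d(u_kx,u_k)\ge\eps$ for all $k$. So $x$ is conical.
\end{proof}

Parts (a) and (b) immediately give:

\begin{corollary}\label{cor:discrete}
If an $H$-invariant set is uniformly discrete for $d_H$ and contains no conical
point of $H$, then it is $H$-finite.
\end{corollary}

\begin{proposition}\label{prop:countable}
A subgroup $H<G$ is geometrically finite if and only if the set $N$ of its
non-conical limit points is countable. In that case $N$ is $H$-finite.
\end{proposition}

\begin{proof}
If $H$ is geometrically finite, apply \eqref{eq:expand} and
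Corollary~\ref{cor:discrete}.

Conversely, suppose $N$ is countable. A point $x$ is non-conical when the
function $h\mapsto d(hx,h)$ vanishes at infinity. This property passes to
uniform limits, so $(N,d_H)$ is complete. Let $p\in N$ and $P=\Stab_H(p)$. By
Baire's theorem the $d_H$-closure of $Hp$ has an isolated point, which must lie
in $Hp$. Hence $Hp$ is uniformly discrete for $d_H$. For small $\eps$, the
intersection $Hp\cap R(H,\eps)$ is therefore a finite set
$\{f_1p,\dots,f_kp\}$, with $f_i\in H$.

Given $h\in H$, apply Lemma~\ref{lem:reduce}(a) with $x=h^{-1}p$ and $y=1$. We
obtain $u\in H$ and $i$ with $uh^{-1}p=f_ip$ and $d(f_ip,u)\ge\eps$. Then
$h\in Pf_i^{-1}u$. So $H\subset PK$, where
\[
  K=\bigcup_i f_i^{-1}\{y:d(y,f_ip)\ge\eps\}
\]
is compact and misses $p$. Since $H$ accumulates at $p$, the group $P$ is
infinite, and $\Lambda(P)=\{p\}$ by \ref{F1}. By \eqref{eq:conv}, the set
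$PK\cup\{p\}$ is closed, so it contains $\Lambda(H)$. Thus $p$ is bounded
parabolic.
\end{proof}

\subsection{Translates of geometrically finite subgroups}

\begin{lemma}\label{lem:gf}
Let $H<G$ be geometrically finite.
\begin{enumerate}[label=(\alph*)]
\item Every $H$-finite subset of $\Mb$ is uniformly discrete for $d_H$.
\item If $A\subset G$ is a finite union of cosets $Hf$, then the family
  $(gA)_{gH\in G/H}$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that each point of the set is $d_H$-isolated in it.
Distinct points of $\Lambda(H)$ are separated by \eqref{eq:expand}. An orbit
outside $\Lambda(H)$ accumulates only in $\Lambda(H)$, and lies at positive
$d_H$-distance from $\Lambda(H)$. The claim follows.

(b) Since $d(gf,g)\to0$ as $g\to\infty$, we may take $A=H$. Let $p_1,\dots,p_k$
represent the orbits of parabolic points of $H$, with $P_i$ and $K_i$ as in
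\eqref{eq:cusp}. Choose $\eps\le\min(r_0,c(H)/2)$ with $4\eps<d(p_i,K_i)$ for
all $i$.

Suppose that there are distinct cosets $g_nH$ of diameter greater than $2\eta$,
for some $\eta>0$. Changing representatives and passing to a subsequence, we
may assume that the points $g_n^{-1}$ lie in $R(H,\eps)$ and converge to some
$x\in M$. If $x\notin\Lambda(H)$, then $\diam g_nH\to0$ by \eqref{eq:conv}. So
$x\in\Lambda(H)$. By Lemma~\ref{lem:reduce}, $x$ is parabolic for $H$, and
$d_H(g_n^{-1},x)\le4\eps$ for large $n$. Translating by a fixed element of $H$
preserves this inequality, so we may assume $x=p_i$.

Choose $h_n\in H$ with $d(g_nh_n,g_nx)\ge\eta$, and write $h_n=\pi_nk_n$ with
$\pi_n\in P_i$ and $k_n\in K_i$. The elements $a_n=g_n\pi_n$ are distinct, and
$d(a_n^{-1},x)\le4\eps$. So $a_n^{-1}$ stays away from $K_i$, and
\eqref{eq:conv} gives $d(a_nk_n,a_n)\to0$. Also $d(a_nx,a_n)\to0$ by \ref{F2}.
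Since $a_nk_n=g_nh_n$ and $a_nx=g_nx$, this contradicts the choice of $h_n$.
\end{proof}

\begin{lemma}\label{lem:null}
Let $J<H<G$, with $H$ geometrically finite. Let $A$ be a $J$-invariant set with
$\Lambda(J)\subset A\subset\overline H$, and suppose that $(hA)_{hJ\in H/J}$ is
null. Then $J$ is geometrically finite and $A\setminus\Lambda(J)$ is
$J$-finite.
\end{lemma}

\begin{proof}
Let $f_1J,\dots,f_kJ$ be the cosets with $\diam f_iA>c(H)$. If $x,y\in A$ are
distinct, then \eqref{eq:expand} gives $d(f_ijx,f_ijy)>c(H)$ for some $i$ and
some $j\in J$. Since the $f_i$ are uniformly continuous, $A$ is uniformly
discrete for $d_J$. By Corollary~\ref{cor:discrete}, the points of $A$ which
are not conical for $J$ form a $J$-finite set. Now apply
Proposition~\ref{prop:countable}.
\end{proof}

\section{Combinatorial group theory: cube complexes}\label{sec:cubes}

Edges are oriented, and $\bar e$ is the reverse of $e$. Geodesics are shortest
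edge paths. For an edge $e$ from $v$ to $w$ in a connected graph, $\hh_e$
denotes the set of vertices which are strictly closer to $w$ than to $v$.

Let $X$ be a CAT(0) cube complex of finite dimension $m\ge1$. Its
\emph{half-spaces} are the sets $\hh_e$. The complement $\hh^*$ of a half-space
$\hh$ is a half-space, and we identify the pair $\hat\hh=\{\hh,\hh^*\}$ with
the corresponding \emph{hyperplane}. Two half-spaces $\hh,\kk$ \emph{cross} if
each of $\hh,\hh^*$ meets each of $\kk,\kk^*$. We use the following standard
facts; see \cite{Sag95,Rol98}, and \cite{Hag23,CS11} for the last one.
\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} Half-spaces are convex. The distance between two vertices is
  the number of hyperplanes separating them. Every half-space containing $v$
  contains $\hh_{\bar e}$ for some edge $e$ from $v$.
\item\label{X2} Let $e\ne e'$ be edges from one vertex. If they span a square,
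  then $\hh_e$ and $\hh_{e'}$ cross. Otherwise $\hh_e\subsetneq\hh_{\bar e'}$.
  Every crossing pair arises in the first way. Every pair $\hh\subsetneq\kk$
  with no half-space strictly in between arises in the second way.
\item\label{X3} Edges from one vertex which pairwise span squares span a cube.
  At most $m$ half-spaces cross pairwise. A maximal cube is determined by the
  hyperplanes which cut it.
\item\label{X4} An automorphism $g$ which preserves no cube satisfies
  $g^k\hh\subsetneq\hh$ for some $k\ge1$ and some half-space $\hh$.
\end{enumerate}

\begin{lemma}\label{lem:cubes}
\begin{enumerate}[label=(\alph*)]
\item For each vertex $v$ there is a finite list of half-spaces such that every
  half-space containing $v$ contains a member of the list.
\item Two vertices at distance greater than $m$ are joined by a geodesic having
  two consecutive edges which do not span a square.
\end{enumerate}
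\end{lemma}

\begin{proof}
(a) Let $e_1,\dots,e_j$ be the edges from $v$ in some maximal cube. Any other
edge $e$ from $v$ fails to span a square with some $e_i$, and then
$\hh_{e_i}\subset\hh_{\bar e}$. So the $\hh_{e_i}$ and their complements will
do.

(b) Otherwise, pushing geodesics across squares would let us cross the
separating hyperplanes in any order. They would then cross pairwise, contrary
to \ref{X3}.
\end{proof}

Now let $\Gamma$, $X$ and $\rho$ be as in the introduction. The next definition
generalizes Maskit's interactive pairs and triples \cite{Mas88}.

\begin{definition}\label{def:system}
An \emph{interactive system} assigns a closed set $B_\hh\subset M$ to each
half-space $\hh$, with $B_{g\hh}=\rho(g)B_\hh$ for $g\in\Gamma$. Writing
$B_e=B_{\hh_e}$, we require:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Each $B_e$ has at least two points, and $B_e,B_{\bar e}$ have
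  nonempty disjoint interiors.
\item\label{P2} Let $e\ne e'$ be edges from one vertex. If they span a square,
  then $B_e\not\subset B_{e'}$. Otherwise $B_e\subsetneq B_{\bar e'}$.
\end{enumerate}
In the second case of \ref{P2}, we say that $B_e$ and $B_{e'}$ \emph{touch} at
each point of $B_e\cap B_{e'}$.
\end{definition}

\begin{proposition}[Ping-pong for cube complexes]\label{prop:pingpong}
In an interactive system, $B_\hh\subset B_\kk$ if and only if $\hh\subset\kk$.
Consequently $\rho$ is injective.
\end{proposition}

\begin{proof}
If $\hh\subsetneq\kk$, insert a maximal chain of half-spaces between them. The
chain is finite, so \ref{X2} and \ref{P2} give $B_\hh\subsetneq B_\kk$.

If $\hh\not\subset\kk$, there are four possibilities: $\kk\subsetneq\hh$; or
$\hh$ and $\kk$ cross; or $\hh\subset\kk^*$; or $\kk^*\subset\hh$. In the first
we have $B_\kk\subsetneq B_\hh$, and in the second \ref{P2} applies. In the
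last two, $\Int B_\hh$ meets $\Int B_{\kk^*}$. In all four,
$B_\hh\not\subset B_\kk$.

An element of $\ker\rho$ therefore preserves every half-space, and so fixes
every vertex. It is trivial because $\rho$ is injective on vertex stabilizers.
\end{proof}

\section{Theorem C}\label{sec:C}

In this section $G$ is a discrete convergence group on $M$, acting on a
connected simplicial graph $X$ with finitely many orbits of edges. We may
assume $X$ has an edge. Write $G_v$ for the stabilizer of a vertex, and
$G_e=G_v\cap G_w$ for an edge $e=(v,w)$.

Fix a vertex $v_0$, and a finite set of vertices $V_0\ni v_0$ containing both
endpoints of some edge in each orbit. For a set $A$ of vertices, put
\[
  C(A)=\{g\in G: gV_0\cap A\ne\varnothing\},\qquad C_v=C(\{v\}).
\]
Then $C(gA)=gC(A)$. Each $C_v$ is a nonempty finite union of cosets $G_vf$, so
its accumulation set is $\Lambda(G_v)$. Each element of $G$ lies in finitely
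many of the $C_v$, and $C_v$ meets $C_w$ when $v$ and $w$ are adjacent.

\begin{defC}[Tame actions]
A point $z\in M$ is a \emph{pinch point} of a vertex $v$ if there are geodesics
through $v$, with endpoints $u_n,u_n'$, and elements $a_n\in C_{u_n}$ and
$b_n\in C_{u_n'}$, such that $a_n\to z$ and $b_n\to z$. Let $T_v$ be the set of
pinch points of $v$; it contains $\Lambda(G_v)$. The action on $X$ is
\emph{tame} if, for every vertex $v$:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} the sets $C(\hh_e)$, indexed by the edges $e$ from $v$, form a
  null family;
\item\label{T2} $T_v\setminus\Lambda(G_v)$ is $G_v$-finite.
\end{enumerate}
\end{defC}

Condition \ref{T1} is vacuous if $X$ is locally finite. We prove Theorem~C for
every choice of $V_0$. For the rest of the section, assume that all $G_v$ are
geometrically finite. By Lemma~\ref{lem:gf}(b),
\begin{equation}\label{eq:Cnull}
  \text{the family }(C_v)_v\text{ is null.}
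\end{equation}

\subsection{Thin segments}

Suppose the action is tame. For an edge $e$ from $v$, the set $\Lambda(G_e)$
lies in the closure of $C(\hh_e)$. So \ref{T1} and Lemma~\ref{lem:null},
applied to $G_e<G_v$, show that $G_e$ is geometrically finite.

Let $E_v$ be the set of points of $T_v$ which are not conical for $G_v$. It is
$G_v$-finite, by \ref{T2} and Proposition~\ref{prop:countable}. Define
\[
  d_v(x,y)=\sup_{u\in C_v}d(u^{-1}x,u^{-1}y).
\]
This metric is uniformly equivalent to $d_{G_v}$, and
$d_{gv}(gx,gy)=d_v(x,y)$ for all $g\in G$.

\begin{lemma}\label{lem:config}
There are $\delta_0>0$ and a $G$-finite set $Z$ of pairs $(e,z)$ with the
following property. If $e$ is an edge from $v$, $z\in E_v$, and
$d_v(b,z)<\delta_0$ for some $b\in C(\hh_e)$, then $(e,z)\in Z$.
\end{lemma}

\begin{proof}
There are finitely many orbits of pairs $(v,z)$ with $z\in E_v$, so we may fix
one pair. Let $P=\Stab_{G_v}(z)$. There is $\kappa>0$ such that every element
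of $C_v$ has a $P$-translate at distance at least $2\kappa$ from $z$. This is
clear if $z\notin\Lambda(G_v)$. Otherwise $z$ is parabolic for $G_v$, and it
follows from \eqref{eq:cusp}. Choose $\delta_0$ so that $d_v<\delta_0$ implies
$d<\kappa$.

Let $e$ and $b$ be as in the statement. The set $C(\hh_e)$ meets $C_v$. After
translating $e$ and $b$ by an element of $P$, which does not change $d_v(b,z)$,
we may assume that $C(\hh_e)$ has a point at distance at least $2\kappa$ from
$z$. It also contains $b$, so its diameter exceeds $\kappa$. By \ref{T1}, only
finitely many edges from $v$ have this property.
\end{proof}

\begin{lemma}\label{lem:thin}
There are $\delta>0$ and $\eps_0\in(0,r_0]$ with the following property. Let
$a\ne b$ be elements of $G$, and let $\sigma$ be a geodesic from $av_0$ to
$bv_0$. Call a vertex $v$ of $\sigma$ \emph{thin} if $d_v(a,b)<\eps_0$.
\begin{enumerate}[label=(\alph*)]
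\item If $v$ is thin, there is a unique $z_v\in E_v$ with $d_v(a,z_v)<\delta$.
\item If $e=(v,w)$ is an edge of $\sigma$, oriented towards $bv_0$, and $v$ is
  thin, then $(e,z_v)\in Z$.
\item If moreover $w$ is thin, then $z_v=z_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $e=(v,w)$, let $Z_e$ be the set of $z$ such that $(e,z)$ or
$(\bar e,z)$ lies in $Z$. This set is $G_e$-finite. By Lemma~\ref{lem:gf}(a),
$E_v$ is uniformly discrete for $d_v$, and $Z_e$ is uniformly discrete for
$d_{G_e}\le\min(d_{G_v},d_{G_w})$. So we can choose $\delta<\delta_0/2$ such
that:
\begin{enumerate}
\item distinct points of $E_v$ are at $d_v$-distance at least $2\delta$;
\item if $z,z'\in Z_e$, and some point $y$ satisfies $d_v(y,z)<\delta$ and
  $d_w(y,z')<\delta$, then $z=z'$.
\end{enumerate}
These conditions are $G$-invariant, so one $\delta$ works for all edges.

Uniqueness in (a) follows from (1). Suppose that existence fails for every
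$\eps_0$. After translating, we find a fixed vertex $v$ lying on geodesics from
$a_nv_0$ to $b_nv_0$, where $a_n\ne b_n$ and $d_v(a_n,b_n)\to0$, and where no
$z\in E_v$ has $d_v(a_n,z)<\delta$. Choose $\eps\le\min(r_0,c(G_v)/2)$ so that
$d_{G_v}\le4\eps$ implies $d_v<\delta$. Translating by $G_v$ and passing to a
subsequence, we may assume that the $a_n$ lie in $R(G_v,\eps)$ and converge to
a point $z$. Then $b_n\to z$ as well. Since $a_n\ne b_n$, the point $z$ is not
isolated, so $z\in M$ and $z\in T_v$. By Lemma~\ref{lem:reduce}, $z\in E_v$ and
$d_v(a_n,z)<\delta$ for large $n$. This is a contradiction.

Thus (a) holds for some $\eps_0\le\min(\delta,r_0)$. In (b) we have
$b\in C(\hh_e)$ and $d_v(b,z_v)<2\delta$, so Lemma~\ref{lem:config} applies. In
(c) we also have $a\in C(\hh_{\bar e})$, so $(\bar e,z_w)\in Z$. Now apply (2)
with $y=a$.
\end{proof}

\subsection{Tame actions are geometrically finite}

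\begin{proposition}\label{prop:tame}
If the action is tame, then every non-conical limit point of $G$ lies in some
$E_v$. Hence $G$ is geometrically finite.
\end{proposition}

\begin{proof}
The union of the $E_v$ is countable, so the second assertion follows from the
first and Proposition~\ref{prop:countable}.

Let $x\in\Lambda(G)$ be non-conical. If $x\in\Lambda(G_v)$, then $x\in E_v$.
So assume that $x$ lies in no $\Lambda(G_v)$. Choose $b_n\in G\setminus\{1\}$
tending to $x$, and geodesics $\sigma_n$ from $v_0$ to $b_nv_0$.

We first show that a subsequence of the $\sigma_n$ converges to a ray
$v_0,v_1,v_2,\dots$. Suppose they all begin with $v_0,\dots,v_k$. Since $x$ is
not in the closure of $C_{v_k}$, almost all of them continue along a further
edge $e_n$. The set $C(\hh_{e_n})$ contains $b_n$ and meets $C_{v_k}$, so its
diameter is bounded below for large $n$. By \ref{T1}, $e_n$ is constant along a
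subsequence. A diagonal argument gives the ray.

We now apply Lemma~\ref{lem:thin} to $\sigma_n$, with $a=1$ and $b=b_n$. Since
$x$ is non-conical and the sets $C_{v_k}$ leave every finite subset of $G$, we
have $d_{v_k}(1,x)\to0$. Fix $k_0$ such that $d_{v_k}(1,x)<\eps_0$ for
$k\ge k_0$. For fixed $k$, we have $d_{v_k}(b_n,x)\to0$, by \eqref{eq:conv} and
because $x\notin\Lambda(G_{v_k})$. So each $v_k$ with $k\ge k_0$ is a thin
vertex of $\sigma_n$ once $n$ is large.

The last vertex of $\sigma_n$ is not thin, since $b_n\in C_{b_nv_0}$ and
$d(b_n^{-1},1)\ge r_0$. Let $w_n$ be the first vertex after $v_{k_0}$ which is
not thin, and let $e_n'$ be the edge of $\sigma_n$ arriving at $w_n$. The
distance from $v_0$ to $w_n$ tends to infinity. The point $z=z_{v_{k_0}}$ does
not depend on $n$, and Lemma~\ref{lem:thin} gives $(e_n',z)\in Z$. Since $Z$ is
$G$-finite, along a subsequence we have $w_n=p_nw$, where $w$ is fixed and
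$p_n\in P=\Stab_G(z)$.

As $w_n$ is not thin, some $u_n\in C_{w_n}$ satisfies
$d(u_n^{-1},u_n^{-1}b_n)\ge\eps_0/2$. We have $u_n\to\infty$ in $G$, so
\eqref{eq:conv} gives $d(b_n,u_n)\to0$. Thus $u_n\to x$. By \eqref{eq:Cnull},
the sets $C_{w_n}=p_nC_w$ converge to $\{x\}$, and therefore $p_n\to x$. So
$x\in\Lambda(P)$. Since $x$ is not conical, \ref{F1} gives $x=z\in E_{v_{k_0}}$.
\end{proof}

\subsection{Contraction and the converse}

We no longer assume tameness.

\begin{lemma}[Contraction for geodesics]\label{lem:far}
Suppose $G$ is geometrically finite. For every $\eps>0$ there is a finite set
$W$ of vertices such that $\diam C(\sigma)\le\eps$ for every geodesic $\sigma$
missing $W$.
\end{lemma}

\begin{proof}
We may assume $\eps\le c(G)$. By \eqref{eq:expand} and compactness, there is a
finite symmetric set $F\ni1$ such that, whenever $x,y\in\overline G$ and
$d(x,y)\ge\eps/3$, some $f\in F$ has $d(fx,fy)>\eps$.

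Call $A\subset G$ \emph{$n$-small} if $\diam gA\le\eps$ for all $g\in F^n$. If
$A$ is $(n+1)$-small, then $\diam gA\le\eps/3$ for all $g\in F^n$. So the union
of three $(n+1)$-small sets, one of which meets the other two, is $n$-small.

Let $W_0$ be the set of vertices with $\diam C_v>\eps$. It is finite by
\eqref{eq:Cnull}. Put $W_n=F^nW_0$. Give a vertex the weight $2^{-n}$ if $n$ is
the least index for which it lies in $W_n$, and weight $0$ if there is no such
index. If $v$ has weight less than $2^{-n}$, then $C_v$ is $n$-small.

We claim that $C(\sigma)$ is $n$-small whenever $\sigma$ is a path of total
weight less than $2^{-n-1}$. We use induction on the length of $\sigma$, for
all $n$ at once. Choose a vertex $v$ of $\sigma$ such that the parts strictly
before and strictly after $v$ each carry at most half of the total weight. Then
$C_v$ is $(n+1)$-small. By induction, so is $C(\sigma')$ for each nonempty part
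$\sigma'$, and this set meets $C_v$. The claim follows.

For some $L$, each $W_n$ lies in the ball of radius $L(n+1)$ about $v_0$. So a
geodesic missing $W_N$ has total weight at most
\[
  \sum_{n>N}\bigl(2L(n+1)+1\bigr)2^{-n}.
\]
This is less than $1/2$ for large $N$, and we take $W=W_N$.
\end{proof}

\begin{proof}[Proof of Theorem C]
One direction is Proposition~\ref{prop:tame}. For the converse, fix $\eps>0$
and take $W$ from Lemma~\ref{lem:far}.

Fix $v$. Only finitely many edges $e=(v,w)$ begin a geodesic from $v$ to a
vertex of $W$. For any other edge, the geodesics from $w$ to vertices of
$\hh_e$ miss $W$, so $\diam C(\hh_e)\le2\eps$. This proves \ref{T1}.

Let $W'$ be the finite union of all geodesics with both endpoints in $W$. If
$v\notin W'$, then $v$ divides any geodesic through it into two parts, one of
which misses $W$. So every pinch point of $v$ is within $\eps$ of every point
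of $C_v$, and $\diam T_v\le2\eps$. Thus $(T_v)_v$ is null, and
Lemma~\ref{lem:null} gives \ref{T2}.
\end{proof}

\section{Theorem A}\label{sec:A}

We return to the data $\Gamma,X,\rho$ of the introduction, with $m=\dim X$.
Write $G_v$ and $G_e$ for the images of the stabilizers of vertices and
oriented edges. Given an interactive system, the \emph{tile} at a vertex $v$ is
\[
  \Delta_v=\bigcap_{e\text{ from }v}B_{\bar e}=\bigcap_{\hh\ni v}B_\hh.
\]
The two intersections agree by \ref{X1} and Proposition~\ref{prop:pingpong}.

\begin{defA}[Cubical ping-pong position]
Suppose every $G_v$ is a discrete convergence group, and let $(B_\hh)$ be an
interactive system. A \emph{contact point} of an edge $e$ from $v$ is a point
of $(B_e\cap\Delta_v)\setminus\Lambda(G_e)$ which either lies in
$\Lambda(G_v)$, or is a point where $B_e$ touches $B_{e'}$ for another edge
$e'$ from $v$. We say $\rho$ is in \emph{cubical ping-pong position} if the
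system can be chosen so that:
\begin{enumerate}[label=(P\arabic*),start=3]
\item\label{P3} for each vertex $v$, the sets $B_e$, indexed by the edges $e$
  from $v$, form a null family;
\item\label{P4} for each edge $e$, the set of contact points of $e$ is
  $G_e$-finite.
\end{enumerate}
\end{defA}

\begin{example}
Let $\Gamma$ be the right-angled Coxeter group of the regular ideal octahedron
in $\mathbb H^3$. Let $X$ be its Davis complex, and let $\rho$ be its action by
reflections on $M=S^2$. To the eight edges from the base vertex, assign the
eight round discs cut off by the faces. Two of these discs are orthogonal,
tangent, or disjoint. Conditions \ref{P1}--\ref{P4} hold, the contact points
being the ideal vertices. Here the vertex groups are trivial, and the
combination creates cusps of rank two.
\end{example}

\begin{remark}\label{rem:TW}
We explain how to recover Theorems A and B of \cite{TW}, using the notation of
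that paper. Let $X$ be the Bass--Serre tree.

For an HNN extension, assign $B_1$ and $fB_{-1}$ to the two sides of the edge
from $v_0$ to $fv_0$. For an amalgam, first replace each $B_i$ by the closure
of its interior, and then assign $B_1$ and $B_2$ to the two sides of the base
edge. If the inclusion $gB_i\subset B_{3-i}$ is an equality for one value of
$i$, then $[G_i:J]=2$, and we erase the corresponding vertices of valence two.
(As in the proof in \cite{TW}, at least one inclusion must be proper. Two
involutions exchanging a pair of clopen sets can generate a finite group.)

In both cases we obtain an interactive system with no touching and no contact
points. This is enough for parts (i)--(iii), which use only \ref{P1} and
\ref{P2}. The contraction lemmas \cite[\S4.2, \S6.2]{TW} give \ref{P3} as soon
as either $G$ or all the vertex groups are geometrically finite. The hyperplane
stabilizers are geometrically finite by the hypotheses of \cite{TW}, so both
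directions of (iv) follow. Finally, \cite{TW} asks that parabolic subgroups
contain an element of infinite order. This makes no difference here, since in
their situation each parabolic subgroup of $G$ is conjugate into a factor.
\end{remark}

\begin{proof}[Proof of (i) and (ii) in Theorem A]
Part (i) is Proposition~\ref{prop:pingpong}. From now on we identify $\Gamma$
with $G$.

If (ii) fails, there are distinct $g_n\in G$ converging to the identity in
$\Homeo(M)$. We claim that $\{g_n\hh\}$ is finite for every half-space $\hh$.
If not, we may assume that the $g_n\hh$ are distinct. For large $n$, the sets
$g_n\Int B_\hh$ have a common point, and so do the sets $g_n\Int B_{\hh^*}$. So
no two of these half-spaces are disjoint, and no two have disjoint complements.
By \ref{X3} and Ramsey's theorem, a subsequence is strictly monotone. Replacing
$\hh$ by $\hh^*$ if necessary, we may assume it is decreasing.

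If $y\in B_\hh$, then $g_ny\in B_{g_k\hh}$ for $n\ge k$, and so
$y\in B_{g_k\hh}$. By Proposition~\ref{prop:pingpong}, $\hh\subset g_k\hh$ for
every $k$. Then infinitely many hyperplanes separate a vertex of $\hh$ from a
vertex of $g_1\hh^*$. This contradiction proves the claim.

Apply the claim to the half-spaces which cut a maximal cube, and let $v$ be a
vertex of that cube. By \ref{X3}, $g_nv$ is constant along a subsequence. The
distinct elements $g_1^{-1}g_n$ of $G_v$ then converge to a homeomorphism,
contrary to the discreteness of $G_v$.
\end{proof}

\subsection{Limit sets and ping-pong sets}

We can now use $\Mb$, and the notation of Section~\ref{sec:C} for the
$1$-skeleton of $X$.

\begin{lemma}\label{lem:limits}
\begin{enumerate}[label=(\alph*)]
\item Every accumulation point of $C(\hh)$ lies in $B_\hh$.
\item $T_v\subset\Delta_v\cap\Lambda(G)$ for every vertex $v$.
\item If \ref{P3} holds, then the sets $B_e\cup C(\hh_e)$, indexed by the edges
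  from a given vertex, form a null family. In particular \ref{T1} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_n\in C(\hh_n)$, with $g_n\to\infty$ in $G$. The half-space
$g_n^{-1}\hh_n$ meets $V_0$. By Lemma~\ref{lem:cubes}(a), it contains a
half-space $\kk_n$ from a fixed finite list. So $g_nB_{\kk_n}\subset B_{\hh_n}$.
Each $B_{\kk_n}$ has at least two points, and \eqref{eq:conv} gives
$d(g_n,B_{\hh_n})\to0$.

This proves (a). It also proves (c), because a given $g$ lies in $C(\hh_e)$ for
only finitely many edges $e$ from a given vertex. For (b), note that a
half-space containing $v$ contains an endpoint of every geodesic through $v$,
and apply (a).
\end{proof}

\begin{proof}[Proof of (iii) in Theorem A]
If $g$ preserves no cube, then $g^k\hh\subsetneq\hh$ as in \ref{X4}, so $g$ has
infinite order. Suppose $g$ is parabolic, with fixed point $p$. Choose $\kk$
maximal with $g^k\hh\subset\kk\subsetneq\hh$. For $n\ge1$ we have
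$g^{kn}C(\hh)\subset C(\kk)$ and $g^{-kn}C(\hh^*)\subset C(\hh^*)$. So
$p\in B_\kk\cap B_{\hh^*}$ by Lemma~\ref{lem:limits}(a). By \ref{X2}, these two
sets touch at $p$.
\end{proof}

For the rest of the section we assume \ref{P3} and \ref{P4}, except in
Propositions \ref{prop:walls} and \ref{prop:vertices}, which do not involve
ping-pong sets. For $z\in M$, put
\[
  X_z=\{v:z\in\Delta_v\}=\bigcap_{\hh\,:\,z\notin B_\hh}\hh^*.
\]
This set is convex. If $v\in X_z$ and $e=(v,w)$, then $w\in X_z$ if and only if
$z\in B_e$.

\begin{lemma}\label{lem:tiles}
The following two sets are $G$-finite:
\begin{enumerate}[label=(\alph*)]
\item the pairs $(z,v)$ with $z\in\Lambda(G)\setminus\Lambda(G_v)$ and
  $v\in X_z$;
\item the pairs $(z,e)$ with $z\in\Lambda(G)\setminus\Lambda(G_e)$ and both
  endpoints of $e$ in $X_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\Lambda(G)$. Call $v\in X_z$ \emph{ordinary} if $z\notin\Lambda(G_v)$.
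For each edge $e$ from $v$, the set $C(\hh_e)$ meets $C_v$. So if $v$ is
ordinary, Lemma~\ref{lem:limits}(c) shows that some neighborhood of $z$ meets
only finitely many of the sets $B_e\cup C(\hh_e)$. In particular, $v$ has
finitely many neighbors in $X_z$.

Let $v$ be ordinary. We claim that a path of at most $m$ edges, all of whose
vertices are ordinary, joins $v$ to an endpoint of an edge having $z$ as a
contact point. There are three cases.

\emph{Case 1: some vertex of $X_z$ within distance $m+1$ of $v$ is not
ordinary.} Let $w$ be a closest such vertex, and let $e=(w,w')$ be the first
edge of a geodesic from $w$ to $v$. Then
$z\in B_e\cap\Delta_w\cap\Lambda(G_w)$, and $z\notin\Lambda(G_e)$ because $w'$
is ordinary. So $z$ is a contact point of $e$.

\emph{Case 2: Case 1 fails, and $X_z$ has a vertex at distance $m+1$ from $v$.}
Apply Lemma~\ref{lem:cubes}(b). We obtain a vertex $w$ on a geodesic in $X_z$
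starting at $v$, and two edges $e,e'$ from $w$ along this geodesic which do not
span a square. Then $B_e$ and $B_{e'}$ touch at $z$. Since $w$ is ordinary, $z$
is a contact point of $e$.

\emph{Case 3: neither case holds.} Then $X_z$ is finite and all its vertices
are ordinary. Every vertex outside $X_z$ lies in $\hh_e$ for some edge $e$
leaving $X_z$, and $z\notin B_e$ for all such edges. By the first paragraph and
Lemma~\ref{lem:limits}(a), some neighborhood of $z$ misses all the
corresponding sets $C(\hh_e)$. So every $g\in G$ near $z$ has $gv_0\in X_z$.
Hence $z\in\Lambda(G_w)$ for some $w\in X_z$, and this case cannot occur.

By \ref{P4}, there are finitely many orbits of pairs consisting of an edge and
one of its contact points. From each pair, only finitely many vertices can be
reached along paths as in the claim. This proves (a).

In (b), let $e$ start at $v$. If $v$ is not ordinary, then $z$ is a contact
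point of $e$. If $v$ is ordinary, use (a) and the fact that $v$ has finitely
many neighbors in $X_z$.
\end{proof}

\subsection{Geometrical finiteness of the combination}

Suppose the vertex groups are geometrically finite. Lemmas \ref{lem:limits} and
\ref{lem:tiles}(a) show that the action on $X$ is tame. So $G$ is geometrically
finite by Theorem~C. The next proposition completes this direction of
Theorem~A(iv).

\begin{proposition}\label{prop:walls}
Let a geometrically finite group $G$ act cocompactly on $X$, with geometrically
finite vertex stabilizers. Then the family $(C(\hh))_{\hh\not\ni v_0}$ is null,
and the hyperplane stabilizers are geometrically finite.
\end{proposition}

\begin{proof}
Given $\eps>0$, take $W$ from Lemma~\ref{lem:far}. Only finitely many
half-spaces meet $W$ and miss $v_0$. If $\hh$ misses $W$, then
$\diam C(\hh)\le\eps$ by convexity. This proves the first assertion.

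The limit set of $\Stab(\hat\hh)$ lies in the closure of $C(\hh)$, and also in
the closure of $C(\hh^*)$. So these limit sets, indexed by the hyperplanes,
form a null family. Now apply Lemma~\ref{lem:null}.
\end{proof}

\subsection{Geometrical finiteness of the vertex groups}

Now suppose that $G$ and the hyperplane stabilizers are geometrically finite.
Given a finite set $\mathcal F$ of hyperplanes meeting every orbit, put
\[
  O(\hat\hh)=\{g\in G: g^{-1}\hat\hh\in\mathcal F\}.
\]
This is a nonempty finite union of right cosets of $\Stab(\hat\hh)$. So the
family $(O(\hat\hh))$ is null, by Lemma~\ref{lem:gf}(b).

The next lemma is needed only when $G$ is not finitely generated.

\begin{lemma}\label{lem:parabolic}
Let $P$ be the stabilizer of a parabolic point $z$ of $G$. The hyperplanes
which separate two points of $Pv_0$ form a $P$-finite set.
\end{lemma}

\begin{proof}
We first show that $X_z$ is nonempty. Let
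$\mathcal H=\{\hh:z\notin B_\hh\}$. By Lemma~\ref{lem:limits}(a), $\mathcal H$
never contains both $\hh$ and $\hh^*$, and $P\cap\Stab(\hh)$ is finite for
$\hh\in\mathcal H$.

These finite groups have bounded order. To see this, take $K$ as in
\eqref{eq:cusp}, with $G\subset PK$, and let $\kappa=d(z,K)$. Only a finite
number $N$ of elements of $P$ fail to move $K$ into the $\kappa/2$-ball about
$z$. After translating $\hh$ by $P$, we may assume that $O(\hat\hh)$ meets $K$.
If $|P\cap\Stab(\hh)|>N$, then $\diam O(\hat\hh)\ge\kappa/2$, which leaves only
finitely many possibilities for $\hh$.

Suppose $X_z$ is empty. Then every vertex $v$ has an edge $e=(v,w)$ with
$\hh_{\bar e}\in\mathcal H$. In passing from $v$ to $w$ we leave one member of
$\mathcal H$ and enter none. So infinitely many members of $\mathcal H$ contain
$v_0$. Given a finite set $A\subset P$, we can therefore choose
$\hh\in\mathcal H$ containing $A^{-1}v_0$.

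The half-spaces $p\hh$, for $p\in A$, lie in $\mathcal H$ and contain $v_0$. No
two have disjoint complements: if $\kk,\kk'\in\mathcal H$ and
$\kk^*\subset\kk'$, then $z\in B_{\kk^*}\subset B_{\kk'}$, which is absurd. No
two are strictly nested: if $q\kk\subsetneq\kk$ with $q\in P$, then $q^n\to z$,
and so $z\in B_\kk$. Thus any two are equal or cross. By \ref{X3},
$|P\cap\Stab(\hh)|\ge|A|/m$. For large $A$ this contradicts the bound above.

So there is a vertex $w\in X_z$. Consider an edge $e$ with both endpoints in
$X_z$. Either $(z,e)$ lies in the $G$-finite set of Lemma~\ref{lem:tiles}(b),
or $z$ is a non-conical limit point of the geometrically finite group
$\Stab(\hat\hh_e)$. By Proposition~\ref{prop:countable}, the pairs
$(z,\hat\hh_e)$ lie in finitely many $G$-orbits in the second case too. Hence
these hyperplanes form a $P$-finite set.

Finally, a hyperplane separating two points of $Pv_0$ either separates two
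points of $Pw\subset X_z$, or separates $pv_0$ from $pw$ for some $p\in P$.
Hyperplanes of the first kind were just considered, since $X_z$ is convex.
Those of the second kind clearly form a $P$-finite set.
\end{proof}

In view of \ref{F3} and Lemma~\ref{lem:parabolic}, the following proposition
completes the proof of Theorem~A.

\begin{proposition}\label{prop:vertices}
Let a geometrically finite group $G$ act cocompactly on $X$, with geometrically
finite hyperplane stabilizers. Suppose $G$ is generated by a finite symmetric
set $S$ and the stabilizers $P_1,\dots,P_k$ of parabolic points
$z_1,\dots,z_k$, where $k\ge0$. Suppose also that, for each $i$, the
hyperplanes separating two points of $P_iv_0$ form a $P_i$-finite set. Then the
vertex stabilizers are geometrically finite.
\end{proposition}

\begin{proof}
It suffices to show that $(C(\hh))_{\hh\not\ni v_0}$ is null. Indeed, a vertex
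is determined by the half-spaces which contain it and miss $v_0$. So
$(C_v)_v$ is then null, and Lemma~\ref{lem:null} applies with $A=\Lambda(G_v)$.

Choose $\mathcal F$ to contain every hyperplane separating $v_0$ from a vertex
of $V_0\cup Sv_0$, and a representative of each $P_i$-orbit of hyperplanes
separating two points of $P_iv_0$. Let $\hh_n$ be distinct half-spaces missing
$v_0$, and let $a_n\in C(\hh_n)$. Since $(O(\hat\hh))$ is null, we need only
show that $d(a_n,O(\hat\hh_n))\to0$. If $a_nv_0\notin\hh_n$, then
$a_n\in O(\hat\hh_n)$. So assume $a_nv_0\in\hh_n$.

Let $Y$ be the Cayley graph of $G$ with respect to $S$, with an extra vertex
for each coset $gP_i$, joined to all elements of that coset. This graph is
connected and cocompact, and its vertex stabilizers are trivial or parabolic.
So Lemma~\ref{lem:far} applies to $Y$, with base vertex $1$. Fix a spanning
tree of $Y$ in which all paths from $1$ are geodesics. On the tree path from
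$1$ to $a_n$, let $u_n$ be the first group element with $u_nv_0\in\hh_n$, and
let $u_n'$ be the preceding group element.

Each vertex of $X$ lies in only finitely many $\hh_n$, so $u_n\to\infty$. The
tree paths from $1$ to a finite set of vertices have finite union. Therefore
the tree path from $u_n$ to $a_n$ eventually misses any given finite set, and
Lemma~\ref{lem:far} gives $d(u_n,a_n)\to0$.

The hyperplane $u_n^{-1}\hat\hh_n$ separates $v_0$ from $u_n^{-1}u_n'v_0$. If
$u_n^{-1}u_n'\in S$, then $u_n\in O(\hat\hh_n)$ and we are done. Otherwise we
may assume $u_n^{-1}u_n'\in P_i$ for a fixed $i$. Then $O(\hat\hh_n)$ contains
an element $t_n\in u_nP_i$, and $t_n\to\infty$ since $\mathcal F$ is finite. We
have $t_nz_i=u_nz_i$, and $z_i$ is not conical. So
\[
  d(t_n,u_n)\le d(t_n,t_nz_i)+d(u_nz_i,u_n)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GM}]
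If the Bowditch boundary has at most two points, every subgroup is relatively
quasi-convex. Otherwise let $M$ be the Bowditch boundary, and apply
Proposition~\ref{prop:walls}, and Proposition~\ref{prop:vertices} with $k=0$.
\end{proof}

\section{Theorem B}\label{sec:B}

\begin{proof}[Proof of Theorem B]
Let $I=V_0\times\{1,2\}$. Form $\widehat M$ from $\Mb\times I$ by identifying
all the copies of $M$, so that $\widehat M=M\sqcup(G\times I)$. A sequence
which collapses on $\Mb$ also collapses on $\widehat M$. So $G$ acts faithfully
on $\widehat M$ as a discrete convergence group, and the limit sets of its
subgroups are unchanged.

Define an equivariant map $\pi$ from $G\times I$ onto the vertex set of $X$ by
$\pi(g,v,i)=gv$. Let $B_\hh$ be the closure of $\pi^{-1}(\hh)$ in $\widehat M$.
It is the union of $\pi^{-1}(\hh)$ and the accumulation set of $C(\hh)$.

Each $B_\hh$ contains at least two isolated points. Every nonempty open subset
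of $B_\hh$ meets $\pi^{-1}(\hh)$, which is disjoint from $B_{\hh^*}$. This
proves \ref{P1}. Since $\pi$ is onto, $B_\hh\subset B_\kk$ if and only if
$\hh\subset\kk$. So \ref{P2} follows from \ref{X2}.

By Proposition~\ref{prop:walls}, the sets $C(\hh)$ with $v_0\notin\hh$ form a
null family, and each element of $G$ lies in finitely many of them. Hence
$(B_\hh)_{\hh\not\ni v_0}$ is null in $\widehat M$. All but finitely many edges
$e$ from a given vertex have $v_0\notin\hh_e$, so \ref{P3} holds.

A vertex is determined by the half-spaces which contain it and miss $v_0$, so
the tiles also form a null family. For $e=(v,w)$, put
$A_e=\Delta_v\cap\Delta_w\cap M$. Then
$\Lambda(G_e)\subset A_e\subset\Lambda(G)$. Only finitely many edges have both
endpoints in a given finite set, so $(A_e)_e$ is null. By Lemma~\ref{lem:null},
$A_e\setminus\Lambda(G_e)$ is $G_e$-finite. Two ping-pong sets never touch at a
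point of $G\times I$, so every contact point of $e$ lies in $M$, and hence in
$A_e\setminus\Lambda(G_e)$. This proves \ref{P4}.
\end{proof}

\begin{thebibliography}{LOW15}

\bibitem[Ali25]{Ali25} D.~Alizadeh, \emph{Combining relatively hyperbolic
groups over a complex of groups}, arXiv:2510.02602.

\bibitem[BW12]{BW12} N.~Bergeron and D.~T. Wise, \emph{A boundary criterion for
cubulation}, Amer. J. Math. \textbf{134} (2012).

\bibitem[Bis96]{Bis96} C.~J. Bishop, \emph{On a theorem of Beardon and Maskit},
Ann. Acad. Sci. Fenn. Math. \textbf{21} (1996).

\bibitem[Bow99]{Bow99} B.~H. Bowditch, \emph{Convergence groups and
configuration spaces}, in Geometric Group Theory Down Under, de Gruyter, 1999.

\bibitem[BH99]{BH99} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of
non-positive curvature}, Springer, 1999.

\bibitem[CS11]{CS11} P.-E. Caprace and M.~Sageev, \emph{Rank rigidity for
CAT(0) cube complexes}, Geom. Funct. Anal. \textbf{21} (2011).

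\bibitem[Dah03]{Dah03} F.~Dahmani, \emph{Combination of convergence groups},
Geom. Topol. \textbf{7} (2003).

\bibitem[Ger09]{Ger09} V.~Gerasimov, \emph{Expansive convergence groups are
relatively hyperbolic}, Geom. Funct. Anal. \textbf{19} (2009).

\bibitem[Ger12]{Ger12} V.~Gerasimov, \emph{Floyd maps for relatively hyperbolic
groups}, Geom. Funct. Anal. \textbf{22} (2012).

\bibitem[GP15]{GP15} V.~Gerasimov and L.~Potyagailo, \emph{Non-finitely
generated relatively hyperbolic groups and Floyd quasiconvexity}, Groups Geom.
Dyn. \textbf{9} (2015).

\bibitem[GP16]{GP16} V.~Gerasimov and L.~Potyagailo, \emph{Quasiconvexity in
relatively hyperbolic groups}, J. Reine Angew. Math. \textbf{710} (2016).

\bibitem[GM23]{GM23} D.~Groves and J.~F. Manning, \emph{Hyperbolic groups
acting improperly}, Geom. Topol. \textbf{27} (2023).

\bibitem[Hag23]{Hag23} F.~Haglund, \emph{Isometries of CAT(0) cube complexes
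are semi-simple}, Ann. Math. Qu\'ebec \textbf{47} (2023).

\bibitem[Kap05]{Kap05} M.~Kapovich, \emph{Representations of polygons of finite
groups}, Geom. Topol. \textbf{9} (2005).

\bibitem[KL19]{KL19} M.~Kapovich and B.~Liu, \emph{Geometric finiteness in
negatively pinched Hadamard manifolds}, Ann. Acad. Sci. Fenn. Math.
\textbf{44} (2019).

\bibitem[Kar03]{Kar03} A.~Karlsson, \emph{Free subgroups of groups with
nontrivial Floyd boundary}, Comm. Algebra \textbf{31} (2003).

\bibitem[LOW09]{LOW09} L.~Li, K.~Ohshika and X.~Wang, \emph{On Klein--Maskit
combination theorem in space I}, Osaka J. Math. \textbf{46} (2009).

\bibitem[LOW15]{LOW15} L.~Li, K.~Ohshika and X.~Wang, \emph{On Klein--Maskit
combination theorem in space II}, Kodai Math. J. \textbf{38} (2015).

\bibitem[Mas88]{Mas88} B.~Maskit, \emph{Kleinian groups}, Springer, 1988.

\bibitem[Mas93]{Mas93} B.~Maskit, \emph{On Klein's combination theorem IV},
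Trans. Amer. Math. Soc. \textbf{336} (1993).

\bibitem[Rol98]{Rol98} M.~Roller, \emph{Poc sets, median algebras and group
actions}, Habilitationsschrift, Regensburg, 1998.

\bibitem[Sag95]{Sag95} M.~Sageev, \emph{Ends of group pairs and non-positively
curved cube complexes}, Proc. London Math. Soc. \textbf{71} (1995).

\bibitem[TW]{TW} A.~Traaseth and T.~Weisman, \emph{Combination theorems for
geometrically finite convergence groups}, arXiv:2305.08011.

\bibitem[Tuk94]{Tuk94} P.~Tukia, \emph{Convergence groups and Gromov's metric
hyperbolic spaces}, New Zealand J. Math. \textbf{23} (1994).

\bibitem[Tuk98]{Tuk98} P.~Tukia, \emph{Conical limit points and uniform
convergence groups}, J. Reine Angew. Math. \textbf{501} (1998).

\bibitem[Yan26]{Yan26} C.~Yang, \emph{Topological characterizations of
geometrically infinite convergence group actions and orbit uniform metrics},
arXiv:2608.05311.

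\bibitem[YY26]{YY26} C.~Yang and W.~Yang, \emph{Two characterizations of
geometrically infinite actions on Gromov hyperbolic spaces}, arXiv:2602.19529.

\end{thebibliography}

\end{document}
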